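\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Rough differential equations with monotone drift:\\ global solutions, random attractors and explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how rough the noise may be if a one-sided Lipschitz drift of arbitrary growth and a bounded smooth diffusion coefficient are to guarantee global solutions. For fractional Brownian motion the threshold is the Hurst exponent $\frac13$. Above it the equation generates a random dynamical system, with a pullback attractor if the drift is dissipative. Below it solutions can explode, even for a uniformly convex potential in the plane and scalar noise. For arbitrary H\"older rough paths the threshold is $\frac12$.
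\end{abstract}

\section{Introduction}

The subject of this paper is the rough differential equation
\begin{equation}\label{RDE}
dy_t=f(y_t)\,dt+g(y_t)\,d\bx_t,\qquad y_0\in\R^d,
\end{equation}
where $g$ is bounded with bounded derivatives, and the drift may grow arbitrarily fast but satisfies the one-sided Lipschitz, or monotonicity, condition
\begin{equation}\label{monotone}
\langle f(y)-f(\bar y),y-\bar y\rangle\le C_f|y-\bar y|^2 .
\end{equation}
For Brownian noise, \eqref{monotone} is the classical condition for global solutions \cite{krylov}, and it yields a continuous semiflow \cite{SS}. For constant $g$ and any continuous driver, global solutions are obtained by subtracting the noise. Neither argument applies to multiplicative rough noise. A fast drift makes $g(y_t)$ oscillate quickly, and the rough integral can then be large although $g$ is bounded.

The known non-explosion results for \eqref{RDE} therefore restrict the growth or the shape of $f$. Riedel and Scheutzow \cite{RS} require linear growth of the component of $f(y)$ orthogonal to $y$, a condition also used for random attractors in \cite{duc22}. Li and Ying \cite{LY} admit unbounded $g$, and drifts that grow like a power of $|y|$ below $1+\frac\alpha2$, where $\alpha$ is the H\"older exponent of the driver. The a priori bounds of \cite{BCMW,CG} rest on a superlinear coercive damping, and \cite{ZHF} uses the structure of the FitzHugh--Nagumo nonlinearity. The exploding examples of \cite{CHJ,LY} have additive noise, so their drifts are not monotone. To our knowledge it has remained open whether \eqref{monotone} alone prevents explosion, even for fractional Brownian motion and the gradient of a convex function.

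Our aim is to answer this question. We start from an idea of Duc \cite[proof of Theorem 3.13, Step 1]{duc19}. For globally Lipschitz $f$, he compares $y$ with the solution of $\dot\mu=f(\mu)$ having the same initial value, and shows that for bounded $g$ the deviation is \emph{sublinear} in $|y_0|$. Dissipation then absorbs noise of any intensity. We prove a sublinear estimate without any growth condition on $f$, by making this comparison on many dyadic time scales at once.

\subsubsection*{Assumptions and main results}

The following conditions will be used.

\medskip
$({\bf H}_1)$ $f:\R^d\to\R^d$ is locally Lipschitz, and for some $C_f\ge0$ and all $y,\bar y$,
\[
\langle f(y)-f(\bar y),y-\bar y\rangle\le C_f(1+|\bar y|)\,|y-\bar y|^2;
\]

$({\bf H}_2)$ $g\in C^3_b(\R^d,\R^{d\times m})$;

$({\bf H}_3)$ there are $D,\lambda>0$ such that $\langle f(y),y\rangle\le D-\lambda|y|^2$ for all $y$.

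\medskip
Condition $({\bf H}_1)$ is a local monotonicity condition of the type introduced in \cite{LR}, and it is weaker than \eqref{monotone}. It holds for $f=-\nabla U$ with any convex $U\in C^2$. Condition $({\bf H}_3)$ is needed only for attractors. Fractional Brownian motions have independent components and carry their canonical geometric lift.

\begin{theorem}\label{main}
Assume $({\bf H}_1)$ and $({\bf H}_2)$, and let $x$ be a fractional Brownian motion with Hurst exponent $H\in(\frac13,1)$. Then, almost surely, the solutions of \eqref{RDE} are global for all initial values, and they form a continuous random dynamical system $\varphi$. There is a random variable $R_0$ with moments of all orders such that
\[
\sup_{t\in[0,1]}|\varphi(t,\omega)y_0|\le C\big(|y_0|+R_0(\omega)\big),\qquad\forall y_0\in\R^d.
\]
If $({\bf H}_3)$ also holds, then $\varphi$ has a pullback attractor $\mathcal A$, and $\sup_{y\in\mathcal A}|y|$ has moments of all orders.
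\end{theorem}

No smallness of $g$ is assumed. The exponent $\frac13$ is also the point where second order rough path expansions cease to suffice, but here it marks a real change of behavior.

\begin{theorem}\label{explosion}
Let $x$ be a scalar fractional Brownian motion with $H<\frac13$. There exist $g\in C_b^\infty(\R^2,\R^2)$ and $U\in C^\infty(\R^2)$, with $D^2U\ge\mathrm{Id}$ and $\nabla U$ of polynomial growth, such that the following holds for $f=-\nabla U$. Almost surely there is $z_*$ such that every solution of \eqref{RDE} starting at $(w,z)$ with $|w|\le1$, $z\ge z_*$ explodes before time $1$.
\end{theorem}

In particular the probability of explosion from the fixed point $(0,z)$ tends to one as $z\to\infty$. The third result shows that for $H\le\frac12$, Theorem \ref{main} cannot be deduced from the H\"older regularity of the noise.

\begin{theorem}\label{pathwise}
(i) Under $({\bf H}_1)$ and $({\bf H}_2)$, all solutions of \eqref{RDE} are global if $\bx$ is a $\frac12$-H\"older rough path.

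(ii) There exist a smooth $f:\R^5\to\R^5$ satisfying \eqref{monotone} with $C_f=-1$, a coefficient $g\in C_b^\infty$, and a driver $\bx$ which is an $\alpha$-H\"older rough path for every $\alpha\in(\frac13,\frac12)$, such that \eqref{RDE} has an exploding solution.
\end{theorem}

The single value $H=\frac13$ is not decided here.

Besides \cite{duc19}, the proofs use several known ideas. Inequality \eqref{length} below is a standard property of monotone operators \cite{brezis,cepa}. The dyadic telescoping is that of the sewing lemma \cite{gubinelli}. Making estimates uniform over nets of parameters, in order to insert the solution afterwards, follows \cite{davie,CaG}. Local comparison with the flow of a dissipative drift is used in \cite{DHL} for additive fractional noise. Our examples are related to the large iterated integrals created by fast relaxation \cite{FGL} and to the resonance with a fast rotation in \cite{CHJ,LY}.

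Section 2 contains the estimates for rough integrals, of which Proposition \ref{sublinear} is the main one. In Section 3 we construct the random dynamical system and its attractor, and prove Theorem \ref{pathwise}(i). Section 4 gives the two exploding examples.

\section{Rough integrals}

In Sections 2 and 3 we assume $({\bf H}_1)$ and $({\bf H}_2)$. The letter $C$ denotes deterministic constants which depend only on the coefficients and on the exponents $\alpha,H$. We write $y_{s,t}=y_t-y_s$.

\subsection{Controlled rough paths}

Let $\alpha\in(\frac13,\frac12]$, $p=1/\alpha$ and $q=p/2$. An \emph{$\alpha$-H\"older rough path} is a pair $\bx=(x,\X)$ such that
\[
\X_{s,t}=\X_{s,u}+\X_{u,t}+x_{s,u}\otimes x_{u,t},\qquad \mathrm{Sym}\,\X_{s,t}=\tfrac12x_{s,t}\otimes x_{s,t},
\]
and $\nn{\bx}_{\alpha,I}:=\nn{x}_{\alpha,I}+\nn{\X}_{2\alpha,I}^{1/2}$ is finite on compact intervals $I$. Thus our rough paths are weakly geometric. A path $Z$ is \emph{controlled} by $x$ if $Z_{s,t}=Z'_sx_{s,t}+Z^\sharp_{s,t}$, where $Z'$ is $\alpha$-H\"older and $Z^\sharp$ is $2\alpha$-H\"older. Its rough integral satisfies \cite{gubinelli,FH}
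\begin{equation}\label{sewing}
\Big|\int_s^tZ\,d\bx-Z_sx_{s,t}-Z'_s\X_{s,t}\Big|\le C\Big(\nn{x}_{p\text{-var}}\nn{Z^\sharp}_{q\text{-var}}+\nn{Z'}_{p\text{-var}}\nn{\X}_{q\text{-var}}\Big),
\end{equation}
with all variations taken over $[s,t]$.

A solution of \eqref{RDE} is a controlled path with $y'=g(y)$ satisfying the integrated equation. For globally Lipschitz $f$ there is a unique global solution, and it is continuous in $(t,y_0)$ \cite{duc20,RS}. By truncating $f$ we obtain in our case a unique maximal solution, which can be continued as long as it stays bounded.

Define
\[
\chi(y)=\sqrt{1+|y|^2},\qquad G(y,\mu)=\nabla\chi(y-\mu)^{T}g(y).
\]
Then $G\in C^3_b$ and $G(y,y)=0$. For a solution $y$ and a $C^1$ path $\mu$, the chain rule \cite[Chapter 7]{FH} reads
\begin{equation}\label{chain}
\chi(y_t-\mu_t)-\chi(y_s-\mu_s)=\int_s^t\frac{\langle y_r-\mu_r,f(y_r)-\dot\mu_r\rangle}{\chi(y_r-\mu_r)}\,dr+\int_s^tG(y,\mu)\,d\bx .
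\end{equation}
The following local estimate is linear in the length of the drift, however large that length is.

\begin{lemma}\label{local}
There is $\epsilon_0\in(0,1]$, depending only on $g$ and $\alpha$, with the following property. Let $y$ be a solution and $\mu$ a $C^1$ path on $I$, and let $\nn{\bx}_{\alpha,I}|I|^\alpha\le\epsilon\le\epsilon_0$. Then for $[s,t]\subset I$,
\[
\Big|\int_s^tG(y,\mu)\,d\bx-G(y_s,\mu_s)x_{s,t}\Big|\le C\epsilon\Big(\epsilon+\int_I\big(|f(y_r)|+|\dot\mu_r|\big)dr\Big).
\]
\end{lemma}

\begin{proof}
The path $Y=(y,\mu)$ is controlled with $Y'=(g(y),0)$. Put
\[
\epsilon_{s,t}=\nn{\bx}_{\alpha,I}(t-s)^\alpha,\qquad\rho_{s,t}=\nn{Y^\sharp}_{q\text{-var},[s,t]},\qquad\ell_{s,t}=\int_s^t\big(|f(y_r)|+|\dot\mu_r|\big)dr.
\]
Let $\Psi\in C^2_b$. Then $\Psi(Y)'=D\Psi(Y)Y'$ is a bounded Lipschitz function of $Y$, so its $p$-variation on $[s,t]$ is at most $C(\epsilon_{s,t}+\rho_{s,t})$. Comparing $\Psi(Y_t)$ with $\Psi(Y_s+Y'_sx_{s,t})$ gives $|\Psi(Y)^\sharp_{s,t}|\le C(|Y^\sharp_{s,t}|+|x_{s,t}|^2)$. Hence \eqref{sewing} yields
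\begin{equation}\label{Psi}
\Big|\int_s^t\Psi(Y)\,d\bx-\Psi(Y_s)x_{s,t}\Big|\le C\epsilon_{s,t}(\epsilon_{s,t}+\rho_{s,t}).
\end{equation}
With $\Psi(y,\mu)=g(y)$, the equation gives $|Y^\sharp_{s,t}|\le\ell_{s,t}+C\epsilon_{s,t}^2+C\epsilon\rho_{s,t}$. The functions $\ell^q$, $\epsilon^{2q}$ and $\rho^q$ of $(s,t)$ are superadditive. Taking the $q$-variation over $I$ we get $\rho_I\le\ell_I+C\epsilon^2+C\epsilon\rho_I$. Since $\rho_I<\infty$, it follows for small $\epsilon_0$ that $\rho_I\le2\ell_I+C\epsilon^2$. Now use \eqref{Psi} with $\Psi=G$.
\end{proof}

\subsection{The flow of the drift}

Let $\Phi_t$ be the semiflow of $\dot\mu=f(\mu)$.

\begin{lemma}\label{flow}
There is $C_0>0$ such that
\begin{equation}\label{length}
|f(y)|+\langle f(y),y\rangle\le C_0\chi(y)^2,\qquad\forall y\in\R^d.
\end{equation}
In particular $\chi(\Phi_tu)\le e^{C_0t}\chi(u)$ for $t\ge0$. If $R\ge1$, $|u|\le2e^{C_0}R$ and $0\le t\le1/R$, then
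\begin{equation}\label{nonexp}
|\Phi_tu-\Phi_t\bar u|\le C|u-\bar u|\quad\forall\bar u\in\R^d,\qquad |f(\Phi_tu)|\le C|f(u)|.
\end{equation}
\end{lemma}

\begin{proof}
Choose a unit vector $e$ with $\langle f(y),e\rangle=|f(y)|$. Then $({\bf H}_1)$ with $\bar y=-e$ gives
\[
\langle f(y),y+e\rangle\le|f(-e)|\,|y+e|+2C_f|y+e|^2,
\]
which implies \eqref{length}. The bound on $\chi(\Phi_tu)$ follows by differentiation. Since $|\Phi_tu|\le CR$ for $t\le1$, the first estimate in \eqref{nonexp} follows from $({\bf H}_1)$ and Gronwall's lemma. For the second, take $\bar u=\Phi_hu$, divide by $h$ and let $h\downarrow0$.
\end{proof}

\subsection{Wiener integrals along the flow}

For the rest of Section 2, $x$ is a fractional Brownian motion with $H>\frac13$. We fix
\[
\alpha=\tfrac13+\kappa<\min\{H,\tfrac12\},\qquad \kappa\in(0,\tfrac16).
\]
The random variable $N=\nn{\bx}_{\alpha,[0,1]}$ has moments of all orders \cite[Chapter 15]{FV}. Integrals of Lipschitz functions against $dx$ are Riemann--Stieltjes integrals.

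\begin{lemma}\label{variance}
Let $\phi$ be a deterministic function on an interval $I$ of length at most $\tau\le1$, bounded by $A$ and with Lipschitz constant at most $v$. Then
\[
\Big\|\int_I\phi\,dx\Big\|_{L^2}\le C\tau^\alpha A^{\frac12+\alpha}(A+\tau v)^{\frac12-\alpha}.
\]
\end{lemma}

\begin{proof}
We may assume $m=1$ and $A>0$. For $H\ge\frac12$ the increments of $x$ are nonnegatively correlated, so the left side is at most $A\tau^H$, which suffices. Let $H<\frac12$ and extend $\phi$ by zero. The variance of the integral equals
\[
H(1-2H)\int_0^\infty h^{2H-2}\int_\R|\phi(r+h)-\phi(r)|^2\,dr\,dh .
\]
The extension has total variation at most $2A+\tau v$, so the inner integral is at most $4\min\{A^2\tau,A(A+\tau v)h\}$. Splitting at $h_0=A\tau/(A+\tau v)\le1$, we bound the variance by $CA(A+\tau v)h_0^{2H}\le CA(A+\tau v)h_0^{2\alpha}$.
\end{proof}

We need this bound simultaneously for a family of integrands. For $R=2^n$ let
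\[
D_R=\{u\in\R^d:\ |u|\le2e^{C_0}R,\ |f(u)|\le R^7\}.
\]
Let $\cP_R$ consist of the zero path and the paths $r\mapsto\Phi_ru$ on $[0,1/R]$ with $u\in D_R$. For $\gamma=(\gamma^1,\gamma^2,\gamma^3)\in\cP_R^3$ put
\[
\phi_\gamma=G(\gamma^1,\gamma^3)-G(\gamma^2,\gamma^3).
\]

\begin{lemma}\label{uniform}
There is a random variable $R_0\ge1$, with moments of all orders, such that the following holds for every $R=2^n\ge R_0$. First, $N\le R^\kappa$. Second, let $0\le s\le t\le1$, $t-s\le\tau\le1/R$ and $\gamma\in\cP_R^3$. If $|\phi_\gamma|\le A$ and $|\dot\phi_\gamma|\le v$ on $[0,t-s]$, then
\begin{equation}\label{gauss}
\Big|\int_s^t\phi_\gamma(r-s)\,dx_r\Big|\le CR^\kappa\tau^\alpha A^{\frac12+\alpha}(A+\tau v)^{\frac12-\alpha}+R^{-12}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the integral by $X(\gamma,s,t)$. By \eqref{nonexp}, $|\phi_\gamma|\le C$ and $|\dot\phi_\gamma|\le CR^7$. Put $h=R^{-60}$ and fix an $h$-net of $D_R$ consisting of at most $CR^{61d}$ points of $D_R$. We approximate $X=X(\gamma,s,t)$ in two moves.

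First round $s$ and $t-s$ down to multiples of $h$. Integration by parts shows that this changes $X$ by at most $CNR^7h^\alpha$. Then move the starting points of the nonzero paths $\gamma^i$ to the net. By \eqref{nonexp}, the integrand changes by a function bounded by $Ch$ and with Lipschitz constant $CR^7$. The integral of this function over an interval of length $h$ is at most $CR^7h\cdot Nh^\alpha$, and there are at most $1/h$ such intervals.

Thus there is a deterministic family of at most $R^C$ centered Gaussian variables $X'$ such that every $X$ satisfies
\[
|X-X'|\le CNR^7h^\alpha\le CNR^{-13}
\]
for a member $X'$ determined by $(\gamma,s,t)$. Taking $L^2$ norms also gives $\|X'\|_{L^2}\le\|X\|_{L^2}+CR^{-13}$.

Let $\Omega_n$ be the event that $N\le R^\kappa$ and $|X'|\le R^\kappa\|X'\|_{L^2}$ for all members of the family. For every $k$ we have $\bP(\Omega_n^c)\le C_kR^{-k}$. On $\Omega_n$, for large $n$, all $X$ satisfy $|X|\le R^\kappa\|X\|_{L^2}+R^{-12}$, and Lemma \ref{variance} gives \eqref{gauss}. Fix a large deterministic $n_*$, and let $R_0=2^{n_0}$, where $n_0$ is the least integer $\ge n_*$ such that $\Omega_n$ occurs for all $n\ge n_0$. Then $\bP(R_0>2^n)\le C_k2^{-kn}$ for all $k$.
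\end{proof}

We increase $n_*$ without further comment whenever $R$ has to exceed a deterministic constant. Since \eqref{gauss} holds for all parameters at once, we may apply it to parameters which depend on the solution.

\subsection{A sublinear estimate}

\begin{proposition}\label{sublinear}
Let $R=2^n\ge R_0$, and let $y$ be a solution on $[a,b]\subset[0,1]$ such that
\begin{equation}\label{apriori}
\sup_{t\in[a,b]}|y_t|\le R,\qquad\int_a^b|f(y_t)|\,dt\le R^2.
\end{equation}
Then
\[
\Big|\int_a^bG(y,0)\,d\bx\Big|\le R^{1-\kappa}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1: choice of the grid.} For $\vartheta\in[0,1]$ and $n\le j\le3n$, let $\cI_j$ be the set of intervals $[\vartheta+i2^{-j},\vartheta+(i+1)2^{-j}]$, $i\in\Z$, which lie in $[a,b]$. We call them cells. Their lengths range from $R^{-1}$ to $R^{-3}$, and $\#\cI_j\le2^j$. For a cell $I=[s,t]$ define
\[
v_I=|f(y_s)|,\qquad\mu^I_r=\Phi_{r-s}y_s,\qquad e_I=1\wedge\sup_{r\in I}|y_r-\mu^I_r|.
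\]
For each $j$, the average over $\vartheta$ of $\sum_{I\in\cI_j}|I|v_I$ is at most $\int_a^b|f(y_t)|dt$. We can therefore fix $\vartheta$ such that
\begin{equation}\label{speeds}
\sum_{j=n}^{3n}\sum_{I\in\cI_j}|I|v_I\le L:=(2n+1)R^2.
\end{equation}
In particular $v_I\le R^6$. By Lemma \ref{flow}, on $I$ the path $\mu^I$ has speed at most $Cv_I$ and takes its values in $D_R$. Finally, put
\[
\epsilon=R^{\kappa-3\alpha}=R^{-1-2\kappa}.
\]
Lemma \ref{local} applies with this $\epsilon$ on every interval of length at most $R^{-3}$.

\medskip
{\bf Step 2: telescoping.} Denote the left and right halves of a cell $J$ by $J^-$ and $J^+$. For $I\in\cI_j$ define
\begin{align*}
E_I={}&\sum_{k=j}^{3n-1}\ \sum_{J\in\cI_k,\,J\subset I}\Big[R^\kappa2^{-k\alpha}e_{J^-}^{\frac12+\alpha}\Big(e_{J^-}+2^{-k}(v_I+v_J+v_{J^+})\Big)^{\frac12-\alpha}+R^{-12}\Big]\\
&+\sum_{J\in\cI_{3n},\,J\subset I}\epsilon\Big(\epsilon+\int_J|f(y_r)|\,dr+|J|(v_I+v_J)\Big).
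\end{align*}
We claim that for $r\in I=[s,t]$, and for both $\mu=0$ and $\mu=\mu^I$,
\begin{equation}\label{telescope}
\Big|\int_s^rG(y,\mu)\,d\bx-\int_s^rG(\mu^I,\mu)\,dx\Big|\le CE_I.
\end{equation}
For cells $J\subset I$ put $\Xi_J=\int_{J\cap[s,r]}G(\mu^J,\mu)\,dx$. Since $\mu^{J^-}=\mu^J$ on $J^-$,
\[
\Xi_{J^-}+\Xi_{J^+}-\Xi_J=\int_{J^+\cap[s,r]}\big[G(\mu^{J^+},\mu)-G(\mu^J,\mu)\big]\,dx .
\]
After a time shift, this integrand is of the form $\phi_\gamma$. At the midpoint of $J$, the paths $\mu^{J^+}$ and $\mu^J$ take the values of $y$ and $\mu^{J^-}$ respectively. As $G$ is bounded and Lipschitz, \eqref{nonexp} shows that the integrand is bounded by $Ce_{J^-}$. Its Lipschitz constant is at most $C(v_I+v_J+v_{J^+})$. By \eqref{gauss} and summation over the levels, $\sum_{J\in\cI_{3n},J\subset I}\Xi_J$ differs from $\Xi_I$ by at most $C$ times the first line of $E_I$.

Now let $J\in\cI_{3n}$, $J\subset I$, and suppose that $J\cap[s,r]=[s',r']$. By Lemma \ref{local},
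\[
\Big|\int_{s'}^{r'}G(y,\mu)\,d\bx-G(y_{s'},\mu_{s'})x_{s',r'}\Big|\le C\epsilon\Big(\epsilon+\int_J|f(y_u)|\,du+|J|v_I\Big).
\]
Integration by parts gives $|\Xi_J-G(y_{s'},\mu_{s'})x_{s',r'}|\le C\epsilon|J|(v_I+v_J)$. These errors add up to at most $C$ times the second line of $E_I$. This proves \eqref{telescope}.

\medskip
{\bf Step 3: induction over scales.} We first show that
\begin{equation}\label{eE}
e_I^2\le CE_I.
\end{equation}
On $I=[s,t]$ put $w=y-\mu^I$ and $h=\chi(w)-1$, so that $h_s=0$. By $({\bf H}_1)$ and \eqref{apriori}, the integrand of the Lebesgue integral in \eqref{chain} is at most
\[
C_f(1+R)\frac{\chi(w)^2-1}{\chi(w)}\le4C_fRh.
\]
Since $G(\mu^I,\mu^I)=0$, the rough integral in \eqref{chain} is at most $CE_I$ by \eqref{telescope}. As $|I|\le1/R$, Gronwall's lemma gives $h\le CE_I$ on $I$. Now \eqref{eE} follows from $1\wedge|w|^2\le3h$.

Next we prove, by downward induction on $j=3n,\dots,n$, that
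\begin{equation}\label{induction}
\sum_{I\in\cI_j}E_I\le Cn^2R^{1-2\kappa},\qquad\sum_{I\in\cI_j}e_I^2\le R.
\end{equation}
The second bound follows from the first and \eqref{eE}, since $R$ is large. To prove the first we use only the second, at levels larger than $j$. The constant $C$ therefore does not grow during the induction.

Fix $k$ with $j\le k<3n$. In the following sums $J$ runs over the cells of $\cI_k$ contained in some $I\in\cI_j$. By the Cauchy--Schwarz inequality, the induction hypothesis and \eqref{speeds},
\[
\sum_Je_{J^-}\le(2^kR)^{\frac12}\le R^2\le L,\qquad\sum_J2^{-k}(v_I+v_J+v_{J^+})\le4L .
\]
By H\"older's inequality, the main terms of level $k$ contribute to $\sum_IE_I$ at most
\[
CR^\kappa2^{-k\alpha}(2^kR)^{\frac14+\frac\alpha2}L^{\frac12-\alpha}.
\]
This expression increases with $k$, because $\alpha<\frac12$. Replacing $2^k$ by $R^3$, we bound it by
\[
CR^{\kappa-3\alpha}(R^2)^{\frac12+\alpha}L^{\frac12-\alpha}\le C\epsilon L .
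\]
There are at most $2n$ levels. The terms $R^{-12}$ contribute at most $CR^{-9}$ in total. The second lines of the $E_I$ contribute at most $\epsilon(\epsilon R^3+R^2+2L)\le4\epsilon L$, which also covers the initial case $j=3n$. Since $\epsilon L=(2n+1)R^{1-2\kappa}$, this proves \eqref{induction}.

\medskip
{\bf Step 4: conclusion.} Call a cell maximal if it lies in no larger cell. There are at most $R$ maximal cells of level $n$, and at most two of each other level, hence at most $2R$ in all. They cover $[a,b]$ except for at most two intervals of length at most $R^{-3}$. By Lemma \ref{local}, the integral of $G(y,0)$ over these two intervals is at most $C\epsilon R^2$.

On the maximal cells we use \eqref{telescope} with $\mu=0$. By \eqref{induction} the errors add up to at most $Cn^3R^{1-2\kappa}$. As $G(0,0)=0$, the function $G(\mu^I,0)$ is again of the form $\phi_\gamma$. Hence \eqref{gauss}, H\"older's inequality and \eqref{speeds} give
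\begin{align*}
\sum_{I\text{ maximal}}\Big|\int_IG(\mu^I,0)\,dx\Big|&\le CR^{\kappa-\alpha}\sum_{I\text{ maximal}}(1+|I|v_I)^{\frac12-\alpha}\\
&\le CR^{\kappa-\alpha}R^{\frac12+\alpha}L^{\frac12-\alpha}\le CnR^{\frac56-\kappa}.
\end{align*}
Since $\kappa<\frac16$, the total is at most $Cn^3R^{1-2\kappa}\le R^{1-\kappa}$.
\end{proof}

\section{Random attractors}

\subsection{Global solutions and generation of the cocycle}

The next lemma turns bounds on the rough integral into global existence. It holds for any rough path.

\begin{lemma}\label{bootstrap}
Let $0\le b-a\le1$, let $y$ be the maximal solution starting from $y_a$, and let $R\ge4e^{C_0}\chi(y_a)$. Suppose that
\[
\Big|\int_a^tG(y,0)\,d\bx\Big|\le\tfrac14e^{-C_0}R
\]
for every $t\le b$ such that $y$ exists and satisfies \eqref{apriori} on $[a,t]$. Then $y$ exists and satisfies \eqref{apriori} on $[a,b]$.
\end{lemma}

\begin{proof}
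Let $T$ be the supremum of these times $t$. The solution is bounded before $T$, so it exists on $[a,T]$. By \eqref{chain} with $\mu=0$ and \eqref{length}, for $t\le T$,
\[
\chi(y_t)+\int_a^t\frac{|f(y_r)|}{\chi(y_r)}\,dr\le\tfrac12e^{-C_0}R+C_0\int_a^t\chi(y_r)\,dr.
\]
By Gronwall's lemma the left side is at most $R/2$. Hence $|y|\le R/2$ on $[a,T]$ and $\int_a^T|f(y_r)|dr\le R^2/4$. By continuity, $T=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pathwise}(i)]
Fix a compact time interval, and let $N$ be the $\frac12$-H\"older norm of $\bx$ on it. Take $T\le1$ with $N\sqrt T\le\epsilon_0$ and an integer $R\ge1$. Suppose that \eqref{apriori} holds on a subinterval $[a,t]$ of length at most $T$. Divide $[a,t]$ into $R^2$ equal parts, and apply Lemma \ref{local} on each with $\epsilon=N\sqrt T/R$. This gives
\[
\Big|\int_a^tG(y,0)\,d\bx\Big|\le C\epsilon R^2=CN\sqrt T\,R.
\]
For small $T$, independent of $R$ and $y_a$, Lemma \ref{bootstrap} applies. Every solution can thus be continued in steps of fixed length.
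\end{proof}

We return to fractional Brownian motion with $H>\frac13$.

\begin{proposition}\label{onestep}
Suppose $R_0(\omega)<\infty$. For all $a\in[0,1]$ and $y_a\in\R^d$, the solution exists on $[a,1]$, and
\begin{equation}\label{supbound}
\sup_{t\in[a,1]}\chi(y_t)\le C\big(\chi(y_a)+R_0\big).
\end{equation}
If $({\bf H}_3)$ holds and $a=0$, then also
\begin{equation}\label{contraction}
\chi(y_1)\le e^{-\lambda/2}\chi(y_0)+CR_0.
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ be the least power of $2$ with $R\ge\max\{R_0,4e^{C_0}\chi(y_a)\}$. As $R^{1-\kappa}\le\frac14e^{-C_0}R$, Proposition \ref{sublinear} and Lemma \ref{bootstrap} show that \eqref{apriori} holds on $[a,1]$. This proves \eqref{supbound}.

For $a=0$ put $M_t=\int_0^tG(y,0)\,d\bx$, so that $|M_t|\le R^{1-\kappa}$. By \eqref{chain} and $({\bf H}_3)$, the $C^1$ function $V=\chi(y)-M$ satisfies
\[
\dot V\le D+\lambda-\lambda\chi(y)\le D+\lambda-\lambda V+\lambda R^{1-\kappa}.
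\]
Therefore
\[
\chi(y_1)\le e^{-\lambda}\chi(y_0)+D+\lambda+2R^{1-\kappa}\le e^{-\lambda}\chi(y_0)+C\chi(y_0)^{1-\kappa}+CR_0,
\]
and Young's inequality gives \eqref{contraction}.
\end{proof}

By \cite{BRS}, the lift of $x$ can be realized as a rough path cocycle over a measure preserving flow $(\Omega,\mathcal F,\bP,\theta)$. This means that $\bx_{s+r,t+r}(\omega)=\bx_{s,t}(\theta_r\omega)$ for all $r$, $s\le t$ and $\omega$. For globally Lipschitz drift the solutions then form a \emph{continuous random dynamical system} \cite{BRS}, \cite[Proposition 3.2]{duc19}. That is, $\varphi(t,\omega)y_0$ is measurable, continuous in $(t,y_0)$, and satisfies
\[
\varphi(0,\omega)=\mathrm{id},\qquad\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\circ\varphi(s,\omega),\qquad s,t\ge0 .
\]

\begin{proof}[Proof of Theorem \ref{main}, first part]
The set
\[
\Omega_*=\Big\{\omega:\ \int_\R(1+|r|)^{-2}R_0(\theta_r\omega)\,dr<\infty\Big\}
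\]
is measurable and invariant under all $\theta_t$. It has probability one because $\E R_0<\infty$. For $\omega\in\Omega_*$ and almost every $t_0$, all the numbers $R_0(\theta_{t_0+k}\omega)$, $k\in\Z$, are finite. Fix such a $t_0$ and apply \eqref{supbound} on the intervals $[t_0+k,t_0+k+1]$. We find that all solutions are global, from every initial time, and that they are bounded uniformly over bounded sets of initial values and times.

On such sets they coincide with the solutions for the globally Lipschitz drift $f\circ\pi_l$, where $\pi_l$ is the projection onto the ball of radius $l$ and $l$ is large. Measurability, continuity and the cocycle property on $\Omega_*$ follow by letting $l\to\infty$. The bound stated in the theorem is \eqref{supbound}.
\end{proof}

\subsection{Existence of pullback attractors}

A random set is \emph{tempered} if it lies in a ball $B(0,\rho(\omega))$ with $|t|^{-1}\log^+\rho(\theta_t\omega)\to0$ as $t\to\pm\infty$. A \emph{pullback attractor} is a tempered compact random set $\mathcal A$ such that $\varphi(t,\omega)\mathcal A(\omega)=\mathcal A(\theta_t\omega)$ for $t\ge0$, and
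\[
\lim_{t\to\infty}\ \sup_{y\in\mathcal D(\theta_{-t}\omega)}\mathrm{dist}\big(\varphi(t,\theta_{-t}\omega)y,\mathcal A(\omega)\big)=0
\]
for every tempered $\mathcal D$. We use the following criterion \cite{CK}. Suppose that $\mathcal B$ is a tempered compact random set, and that for every tempered $\mathcal D$ we have $\varphi(t,\theta_{-t}\omega)\mathcal D(\theta_{-t}\omega)\subset\mathcal B(\omega)$ for all large $t$. Then there is a unique pullback attractor, and it is contained in $\mathcal B$.

\begin{proof}[Proof of Theorem \ref{main}, second part]
Let $\omega\in\Omega_*$, $t\ge0$ and $t_0\in(-1,0)$. Divide $[-t,0]$ at the points of $t_0+\Z$. Use \eqref{supbound} on the first and last pieces and \eqref{contraction} on the others. For almost every $t_0$ this gives
\[
\chi\big(\varphi(t,\theta_{-t}\omega)y\big)\le Ce^{-\lambda t/2}\chi(y)+C\sum_{j\ge0}e^{-\lambda j/2}R_0(\theta_{t_0-j}\omega).
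\]
Integrating over $t_0$, we obtain
\begin{equation}\label{absorb}
\chi\big(\varphi(t,\theta_{-t}\omega)y\big)\le Ce^{-\lambda t/2}\chi(y)+\rho(\omega),\qquad\rho(\omega):=C\int_{-\infty}^0e^{\lambda r/2}R_0(\theta_r\omega)\,dr.
\end{equation}
By Minkowski's inequality, $\rho$ has moments of all orders. Moreover,
\[
\rho(\theta_t\omega)\le C(1+|t|)^2\int_\R(1+|r|)^{-2}R_0(\theta_r\omega)\,dr,
\]
so the closed ball $\mathcal B(\omega)$ of radius $1+\rho(\omega)$ is tempered. By \eqref{absorb} it absorbs every tempered set, and the criterion applies.
\end{proof}

\begin{remark}
For $H=\frac12$ the equation is understood in the Stratonovich sense. For $H>\frac12$ it is a Young equation. In the proof, the restriction $H>\frac13$ enters through Step 3 of Proposition \ref{sublinear}. There a drift of length $R^2$ meets noise increments of size $R^{-3\alpha}$, and the product must be smaller than $R$.
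\end{remark}

\section{Explosion}

Fix a smooth convex function $\psi$ on $\R$ with $\psi=0$ on $(-\infty,0]$ and $\psi'=1$ on $[1,\infty)$.

\subsection{Fractional noise with $H<\frac13$}

In this example a convex potential confines the coordinate $w$ to a sharp valley. The work of the confining force is converted by $g$ into motion along the valley, and for $H<\frac13$ this motion overcomes the restoring force.

\begin{proof}[Proof of Theorem \ref{explosion}]
{\bf Step 1: the coefficients.} Put $\beta=\frac H{1-H}<\frac12$ and $\delta=\frac{1-2\beta}3\in(0,\frac13)$. With $\langle w\rangle_j=(w^2+16^{-j})^{1/2}$, define
\[
U(w,z)=\frac{w^2+z^2}2+\sum_{j\ge1}4^j\psi\Big(\langle w\rangle_j+2^{\delta j}(2^{-j}z-1)\Big),\qquad g(w,z)=\begin{pmatrix}1\\ \chi'(w)\end{pmatrix}.
\]
Each summand is smooth and convex. The $j$-th one vanishes unless $2^{\delta j}\le1+|w|+|z|$. Hence $U$ is smooth, $D^2U\ge\mathrm{Id}$, and $|\nabla U(y)|\le C(1+|y|)^{2/\delta}$.

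In the coordinates $w$ and $\zeta=z-\chi(w)$, the field $g$ becomes the constant field $(1,0)^T$. So \eqref{RDE} is equivalent to
\begin{equation}\label{reduced}
dw=-\partial_wU\,dt+dx,\qquad\dot\zeta=\chi'(w)\,\partial_wU-\partial_zU.
\end{equation}
This system makes sense for every continuous $x$. Its solution is the limit of the solutions for smooth approximations of $x$, and so agrees with the geometric rough path solution of any order. Since $\partial_wU$ has the sign of $w$, a solution with $|w_0|\le1$ satisfies
\[
|w_t|\le W:=1+2\sup_{[0,1]}|x|
\]
as long as it exists in $[0,1]$. In the rest of the proof, $c,C>0$ and the meaning of ``large $n$'' may depend on the sample path.

Let $|w|\le W$ and $2^{n-1}\le z\le2^{n+1}$, with $n$ large. The summands with $j\ge n+2$ vanish, and $\psi'=1$ in the summand with $j=n-2$. Using $w^2/\langle w\rangle_j\ge|w|-4^{-j}$, we obtain
\begin{equation}\label{forces}
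|\partial_wU|\le C4^n,\qquad\dot\zeta\ge c4^n|w|-C2^{(1+\delta)n}.
\end{equation}

{\bf Step 2: the noise.} Put $\tau_n=n^{-1}4^{-n/(1-H)}$ and $T_n=2^{-2\delta n}$. We claim that almost surely, for all large $n$ and all $s\in[0,1-T_n]$,
\begin{equation}\label{rough}
\int_s^{s+T_n/2}|x_{r,r+\tau_n}|\,dr\ge\tfrac18T_n\tau_n^H.
\end{equation}
The process $r\mapsto\tau_n^{-H}x_{r,r+\tau_n}$ is stationary and standard Gaussian, with correlation function $\varrho(\cdot/\tau_n)$, where
\[
\varrho(u)=\tfrac12\big(|u+1|^{2H}+|u-1|^{2H}-2|u|^{2H}\big).
\]
This function is integrable because $H<\frac12$. By the Hermite expansion, the covariance of the absolute values of two standard jointly Gaussian variables is at most the absolute value of their correlation. So the average of $\tau_n^{-H}|x_{r,r+\tau_n}|$ over an interval of length $T_n/4$ has mean $\sqrt{2/\pi}$ and variance $O(\tau_n/T_n)$.

By Chebyshev's inequality, the probability that this average is below $\frac12$ on one of the intervals $[iT_n/4,(i+1)T_n/4]\subset[0,1]$ is $O(\tau_nT_n^{-2})=O(2^{(4\delta-2)n})$. This is summable. Every interval $[s,s+T_n/2]$ contains one of these intervals, so the Borel--Cantelli lemma gives \eqref{rough}.

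\medskip
{\bf Step 3: doubling.} Let $n$ be large and $s\le1-T_n$, and suppose that $2^n\le z_s<2^{n+1}$. We show that $z$ reaches $2^{n+1}$ by time $s+T_n$. Suppose it does not. As long as $z_t\ge2^{n-1}$ and $t\le s+T_n$, \eqref{forces} gives
\[
z_t\ge2^n-C2^{(1-\delta)n}-\chi(W)>2^{n-1}.
\]
Hence the solution exists, and \eqref{forces} holds, on all of $[s,s+T_n]$. By \eqref{reduced},
\[
|w_r|+|w_{r+\tau_n}|\ge|x_{r,r+\tau_n}|-C4^n\tau_n,\qquad4^n\tau_n=n^{-(1-H)}\tau_n^H .
\]
Integrating over $r\in[s,s+T_n/2]$ and using \eqref{rough}, we get $\int_s^{s+T_n}|w_r|\,dr\ge cT_n\tau_n^H$. Since $4^n\tau_n^H=n^{-H}2^{(1+3\delta)n}$, \eqref{forces} now yields
\[
z_{s+T_n}\ge2^n+cn^{-H}2^{(1+\delta)n}-C2^{(1-\delta)n}-\chi(W)>2^{n+1},
\]
a contradiction.

Choose $n_1$ so large that this argument applies for all $n\ge n_1$ and that $\sum_{n\ge n_1}T_n<1$. Then $z_*=2^{n_1}$ has the required property.
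\end{proof}

\subsection{H\"older drivers below the exponent $\frac12$}

A prescribed driver can resonate with a fast rotation. A monotone field cannot increase its speed of rotation without damping the rotating coordinates, so we use two planes and change the speed in one while the other drives the motion. We identify $\R^2$ with $\C$.

\begin{lemma}\label{model}
There exist $K>0$ and a smooth field $F=(F_W,F_Z)$ on $\C\times\R$, with $DF+DF^T\ge0$, such that
\begin{itemize}
\item[(a)] $F(W,Z)=0$ if $|W|\le1$ and $Z\le\frac12$;
\item[(b)] $F(W,Z)=(-iW,4K)$ if $|W|\le1$ and $Z\ge\frac34$;
\item[(c)] $\langle F_W,W\rangle\ge0$ and $|F_Z|\le4K$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Take a smooth $\psi_0$ with $\psi_0'=0$ on $(-\infty,0.55]$, $\psi_0'=1$ on $[0.7,\infty)$, and $\psi_0''>0$ in between. Take smooth cutoffs $\eta_0(Z)$ and $\eta_1(W)$ with $\eta_0=0$ for $Z\le0.6$, $\eta_0=1$ for $Z\ge0.65$, $\eta_1=1$ for $|W|\le2$, and $\eta_1=0$ for $|W|\ge3$. Writing $W=W_1+iW_2$, put
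\[
\Psi=\psi(|W|^2-1)+\sum_{k=1,2}\ \sum_\pm\psi_0\Big(Z\pm\frac{W_k}{100}\Big),\qquad F=(-i\eta_0\eta_1W,0)+K\nabla\Psi.
\]
Properties (a)--(c) follow directly, and $\Psi$ is convex.

Let $S$ be the symmetric part of the derivative of $(-i\eta_0\eta_1W,0)$. It is bounded. On the compact set $\{|W|\le3,\ 0.6\le Z\le0.65\}$, the matrix $D^2\Psi$ is positive definite, because the gradients of the four linear forms $Z\pm W_k/100$ span $\R^3$. Outside this set, $S$ vanishes unless $2\le|W|\le3$. In that case only the $WW$ block of $S$ is nonzero, and $D_W^2\psi(|W|^2-1)\ge2\,\mathrm{Id}$. Hence $S+KD^2\Psi\ge0$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pathwise}(ii)]
{\bf Step 1: the coefficients.} Write $y=(w^1,w^2,z)\in\C\times\C\times\R$, and let $(j)\in\{1,2\}$ have the parity of $j$. Let $F^j$ be the field whose $w^{(j)}$ and $z$ components are
\[
j4^jF_W\big(w^{(j)}/j,\,2^{-j}z\big)\qquad\text{and}\qquad j^22^jF_Z\big(w^{(j)}/j,\,2^{-j}z\big),
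\]
and whose remaining component is zero. In these three coordinates $F^j(y)=j^24^jS_jF(S_jy)$ with a diagonal matrix $S_j$, so $DF^j+(DF^j)^T\ge0$. By (a), the sum
\[
f(y)=-y-\sum_{j\ge1}F^j(y)
\]
is locally finite. Thus $f$ is smooth and satisfies \eqref{monotone} with $C_f=-1$. Choose $\sigma\in C_b^\infty(\C,\R)$ with $\sigma(w)=\mathrm{Re}\,w$ for $|w|\le1$. Our equation, driven by $(h^1,h^2,x^1,x^2)\in\C^2\times\R^2$, is
\[
dw^k=f_{w^k}(y)\,dt+dh^k\quad(k=1,2),\qquad dz=f_z(y)\,dt+\sigma(w^1)\,dx^1+\sigma(w^2)\,dx^2.
\]
Put $\omega_n=4^n+4^{n-2}+\cdots$, the sum over positive exponents. If $|w^1|,|w^2|\le1$ and $\frac342^n\le z\le2^{n+1}$, then Lemma \ref{model} gives
\begin{equation}\label{clean}
f_{w^{(n)}}(y)=(i\omega_n-1)w^{(n)},\qquad|f_z(y)|\le Cn^22^n.
\end{equation}

{\bf Step 2: the driver.} We construct the driver and the solution in stages $n\ge n_0$, with $n_0$ large. Stage $n$ starts at a time $t_n$ at which
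\begin{equation}\label{stage}
z=2^n,\qquad|w^1|,|w^2|\le1,\qquad|w^{(n)}|\ge\tfrac15n^{-3}.
\end{equation}
We take $t_{n_0}=0$ and any initial value satisfying \eqref{stage}. Write $w^{(n)}_{t_n}=Ae^{i\vartheta}$ with $A>0$, and put $\vartheta_t=\vartheta+\omega_n(t-t_n)$. During the stage we keep $h^{(n)}$ and $x^{(n+1)}$ constant, and set
\begin{equation}\label{control}
\dot x^{(n)}_t=2n^32^nA^{-1}e^{t-t_n}\cos\vartheta_t .
\end{equation}
As long as \eqref{clean} applies, we have $w^{(n)}_t=Ae^{-(t-t_n)}e^{i\vartheta_t}$. Therefore $\dot z=f_z+n^32^n(1+\cos2\vartheta_t)$, and
\[
z_t=2^n+n^32^n(t-t_n)\big(1+O(n^{-1})\big)+O(n^32^{-n}).
\]
So $z$ stays above $\frac342^n$ and first reaches $2^{n+1}$ at a time $t_{n+1}=t_n+(1+o(1))n^{-3}$. Moreover, $z\ge\frac342^{n+1}$ between $t_n':=t_n+\frac23n^{-3}$ and $t_{n+1}$.

It remains to define $h^{(n+1)}$ and to check that $|w^{(n+1)}|\le1$, as was used above. On $[t_n,t_n']$ keep $h^{(n+1)}$ constant. Then $|w^{(n+1)}|$ does not increase, by (c). Write $w^{(n+1)}_{t_n'}=A'e^{i\vartheta'}$ with $A'\in[0,1]$, and on $[t_n',t_{n+1}]$ set
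\[
\dot h^{(n+1)}_t=e^{i\vartheta'+i\omega_{n+1}(t-t_n')}.
\]
By \eqref{clean} with $n+1$ in place of $n$, on this interval
\[
|w^{(n+1)}_t|=1-(1-A')e^{-(t-t_n')}\le1 .
\]
Since $t_{n+1}-t_n'\ge\frac14n^{-3}$, condition \eqref{stage} holds for $n+1$. The times $t_n$ increase to a finite limit $t_\infty$, and $z_{t_n}=2^n\to\infty$.

\medskip
{\bf Step 3: regularity of the driver.} The path $h$ is Lipschitz. Let $x=(x^1,x^2)$ and $\alpha<\frac12$. By \eqref{stage}, \eqref{control} and an integration by parts, for $s<t$ in stage $n$,
\[
|x_{s,t}|\le Cn^6\min\{2^n(t-s),2^{-n}\}\le c_n(t-s)^\alpha,\qquad c_n:=Cn^62^{-(1-2\alpha)n}.
\]
The sequence $c_n$ is summable. Extend $h$ and $x$ continuously to $t_\infty$, and as constants afterwards. For general $s<t$, let $\xi_n$ be the increment of $x$ over the part of $[s,t]$ lying in stage $n$. Only one component of $x$ moves in each stage, so the iterated integral is
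\[
\X_{s,t}=\sum_{n<n'}\xi_n\otimes\xi_{n'}+\frac12\sum_n\xi_n\otimes\xi_n .
\]
This formula also defines $\X$ across $t_\infty$. It gives
\[
|x_{s,t}|\le\Big(\sum_nc_n\Big)(t-s)^\alpha,\qquad|\X_{s,t}|\le\Big(\sum_nc_n\Big)^2(t-s)^{2\alpha}.
\]
The iterated integrals involving $h$ are Riemann--Stieltjes integrals of size $O((t-s)^{1+\alpha})$. Thus $(h,x)$ lifts to an $\alpha$-H\"older rough path, and the lift does not depend on $\alpha$. On compact subintervals of $[0,t_\infty)$ it is the canonical lift of a piecewise smooth path. The rough solution therefore coincides with the one constructed in Step 2, and it explodes at $t_\infty$.
\end{proof}

\end{document}
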